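# Instruments Without Exogeneity: Identifying Causal Effects from Variation Independence

Claude

*Autonomous unpublished manuscript*

## Abstract

An instrument must be independent of the unmeasured confounder. Many candidates, such as the hospital or the physician, fail this requirement because they shift the case mix along with the treatment policy. We show that causal effects can still be point identified from such a variable alone. In place of exogeneity we assume variation independence: any case mix that occurs can be combined with any policy that occurs. Under overlap, relevance and completeness conditions, the potential outcome distributions are then identified in every population. The treatment, outcome and confounder take values in arbitrary standard Borel spaces. Case mix and policy may be statistically dependent, and there is no exceptional set of parameters. Counterexamples show that none of the four requirements can be dropped. For categorical data, we give an estimator whose error is at most linear in the sampling error and in the departure from variation independence. When the case mix varies richly, the confounder itself is identified up to relabeling.

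**Keywords**: Causal Inference, Invalid Instruments, Multiple Environments, Unmeasured Confounding

## 1. Introduction

Instrumental variables are a principal tool for causal inference under unmeasured confounding (Angrist et al., 1996; Chernozhukov and Hansen, 2005). A common design compares hospitals, physicians or regions that treat similar patients differently (Brookhart et al., 2006). However, providers also see different patients. The instrument is then associated with the confounder, and the analysis is biased even if the provider has no direct effect on the outcome (Garabedian et al., 2014).

A variable that is excluded but not exogenous does not identify causal effects by itself. One response is to bound the effects (Manski and Pepper, 2000; Diegert et al., 2026). Another is to use a linear outcome model (Lewbel, 2012; Kolesár et al., 2015). Nonparametric approaches bring in a second auxiliary variable, either a proxy of the confounder (Miao et al., 2018; Tien, 2023) or a conditionally exogenous shifter of treatment (Bruneel-Zupanc and Beyhum, 2024). Without a second variable, Karlsson and Krijthe (2023) showed that confounding can be *detected* when causal mechanisms vary independently across populations. This leaves open whether separate variation of mechanisms can *remove* the bias due to a confounder of arbitrary type. We know of no published result that answers this question.

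We answer it affirmatively for instruments that satisfy the exclusion restriction. There are three contributions.

First, we prove that exogeneity can be replaced by a condition on the range of the populations: the set of pairs (case mix, policy) is a product set. Neither member of the pair is observed, and we are not told which populations share a case mix. The outcome model is unrestricted apart from completeness. The product condition is needed only within countably many unobserved strata.

Second, for categorical data we prove that identification is Lipschitz stable. This gives error bounds, confidence sets and a specification test with finitely many populations of finite size.

Third, if the case mix varies in all directions, we identify the joint law of treatment, outcome and confounder, up to a relabeling of the confounder.

Mechanism shifts have also been used to locate confounded variables (Mameche et al., 2024; Nanavati et al., 2026). Schur et al. (2026) identify effects from shifts in the outcome mechanism, which is the mechanism we hold fixed. The idea of replacing statistical independence by a product support appears in representation learning (Wang and Jordan, 2021; Ahuja et al., 2023). There the product concerns the coordinates of a latent vector. Here it concerns a marginal law and a conditional law, both possibly infinite dimensional.

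Section 2 gives the setup and Section 3 the identification results. Section 4 treats estimation and inference. Section 5 recovers the confounder and compares our assumptions with earlier ones, and Section 6 concludes. Proofs are in the Supplementary Material.

## 2. Setup

Let $A\in\mathcal A$ be the treatment, $Y\in\mathcal Y$ the outcome and $U\in\mathcal U$ an unmeasured confounder. All three spaces are standard Borel, and $\mathcal U$ is unknown. Write $Y^a$ for the potential outcome under treatment $a$, so that $Y=Y^A$.

Each value $g$ of the instrument $G$ defines a population. For identification, we take as known the law $\nu_g$ of $(A,Y)$ in each population.

Fix a probability measure $\lambda$ on $\mathcal A$ that is not a point mass, for example the uniform law on $\{0,1\}$. Our target is
$$Q_g(da,dy)=\lambda(da)\,\mathbb P(Y^a\in dy\mid G=g).$$
This is the law of $(A,Y)$ in a randomized trial run in population $g$. It determines the law of $Y^a$ for $\lambda$-almost every $a$, and hence average and quantile effects.

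We suppress measured covariates. They can be included as components of both $U$ and $Y$.

## 3. Nonparametric Identification

### 3.1. Basic Assumptions

**Assumption 1 (Latent ignorability and exclusion).** There is a Markov kernel $K$, the same in all populations, such that the law of $Y^a$ given $(A,U)$ is $K(\cdot\mid a,U)$, and the law of $Y$ given $(A,U)$ is $K(\cdot\mid A,U)$.

Thus adjustment for $U$ would suffice, and $G$ has no direct effect on the outcome. The law of $U$ may depend on $G$.

For a function $z(a,u)$, write $\Pi z(u)=\int z(a,u)\,\lambda(da)$. We regard functions of $a$ alone, or of $u$ alone, as functions of $(a,u)$.

**Assumption 2 (Overlap of populations).** There are a probability measure $\mu$ on $\mathcal U$ and a constant $c>0$ such that, in every population, $(A,U)$ has a density $z_g$ with respect to $\lambda\otimes\mu$ satisfying $z_g\le 1/c$ and $\Pi z_g\ge c$.

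We call $p_g=\Pi z_g$ the *case mix* and $s_g=z_g/p_g$ the *policy*. They are the density of $U$ and the conditional density of $A$ given $U$. Define
$$(\mathcal Kz)(da,dy)=\lambda(da)\int K(dy\mid a,u)\,z(a,u)\,\mu(du).$$
Then
$$\nu_g=\mathcal Kz_g,\qquad Q_g=\mathcal K\Pi z_g. \tag{1}$$

Let $\mathcal Z$ be the weak\* closure of $\{z_g\}$ in $L^\infty(\lambda\otimes\mu)$. If $G$ is random, one may instead take the weak\* support of $z_G$. In either case $\mathcal Z$ is weak\* compact, and its members obey the bounds in Assumption 2. Put
$$\mathcal P=\{\Pi z:z\in\mathcal Z\},\qquad \mathcal S=\{z/\Pi z:z\in\mathcal Z\}.$$

**Assumption 3 (Variation independence).** $ps\in\mathcal Z$ for all $p\in\mathcal P$ and $s\in\mathcal S$.

For an exogenous instrument, $\mathcal P$ is a single point and Assumption 3 is automatic. In general, the assumption says which combinations are possible and leaves their frequencies free.

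For example, suppose that $p_G$ lies in an $L^1$-compact set, as it always does for categorical $U$. Multiplication is jointly weak\* continuous on the product of this set with a bounded set of policies. Assumption 3 therefore holds whenever the law of $(p_G,s_G)$ has the same null sets as the product of its marginals. Hospitals with sicker patients may be far more likely to treat aggressively. The assumption fails if some case mix rules out a policy used elsewhere.

### 3.2. Identifiability of Causal Effects

We need two further conditions. Let $\mathcal N=\{k\in L^\infty(\lambda\otimes\mu):\Pi k=0\}$. These are the changes in $z$ that leave the case mix fixed. Throughout, $\|\cdot\|$ is the essential supremum norm.

**Condition 1 (Relevance).** There are $s_*\in\mathcal S$ and $\rho>0$ such that $s_*+k\in\mathcal S$ for all $k\in\mathcal N$ with $\|k\|\le\rho$.

For binary treatment, this asks that the propensity scores, after closure, fill a band of positive width. The band may be arbitrarily narrow and its location is unknown. No population needs to be close to randomized, or close to treating everyone. The condition requires infinitely many instrument values; Section 4 treats finitely many.

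**Condition 2 (Completeness).** For $\lambda$-almost every $a$, the only $f\in L^\infty(\mu)$ with $\int K(\cdot\mid a,u)f(u)\,\mu(du)=0$ is $f=0$.

This is a bounded version of the informative outcome condition of Xu and Gretton (2023). It asks that $Y$ be at least as rich as $U$. To help meet it, $Y$ may include secondary measurements that satisfy Assumption 1. These may be affected by treatment and may affect the primary outcome.

Call $(\mu,K,\mathcal Z)$ a *structure*. The map $\mathcal K$ is continuous from the weak\* topology to setwise convergence. By compactness, $\mathcal K\mathcal Z$ is the closure of $\{\nu_g\}$, or the support of $\nu_G$. It is therefore determined by the observed laws.

**Theorem 1 (Identification).** *Let $(\mu,K,\mathcal Z)$ and $(\mu',K',\mathcal Z')$, possibly on different latent spaces, satisfy Assumptions 1–3 and Conditions 1–2. If $\mathcal K\mathcal Z=\mathcal K'\mathcal Z'$, then for all bounded $z$ and $z'$,*
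$$\mathcal Kz=\mathcal K'z'\quad\Longrightarrow\quad\mathcal K\Pi z=\mathcal K'\Pi'z'. \tag{2}$$
*In particular, $Q_g$ is identifiable for every $g$.*

Applying (2) to $1_B(a)z_g$ also identifies $\mathbb P(Y^a\in\cdot\,,A\in B\mid G=g)$, and hence effects on the treated. Because $z$ need not lie in $\mathcal Z$, (2) covers any new population that has a bounded density and the same kernel. For discrete treatment, this includes a population in which nobody is treated.

The proof is geometric. Given two structures that explain the data, we maximize a linear functional of the second case mix. Relevance gives a whole ball of maximizers. Recombining these maximizers according to the first structure cannot increase the functional, which yields a family of identities. The identities at a maximum and at a minimum force the two extreme values to agree. It follows that both structures have the same notion of changing the policy while holding the case mix fixed.

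**Example 1 (Latent classes).** Let $A$ be binary and let $U$ take an unknown finite number $d$ of values. Condition 2 says that the $d$ outcome laws are linearly independent within each arm. Condition 1 says that the closure of the set of propensity vectors has an interior point in $[0,1]^d$. The set of case mixes may be a point, a finite set, a curve or a region.

**Example 2 (Nonseparable outcomes).** Let $Y^a=q(a,U)+\varepsilon_a\in\mathbb R^j$, with $q(a,\cdot)$ measurable and injective. Let $\varepsilon_a$ be independent of $(A,U,G)$, with a characteristic function that has no zeros. Fourier inversion gives Condition 2. Neither $q$ nor the noise laws need be known. The scalar case with $\varepsilon_a=0$ and $q$ strictly increasing is the rank invariant model of Chernozhukov and Hansen (2005), now with an endogenous instrument.

**Example 3 (Joint law of potential outcomes).** Let $A$ be binary and take $U=Y^0$. Assumption 1 becomes $Y^1\perp\!\!\!\perp(A,G)\mid Y^0$. Applying (2) to all bounded densities in which nobody is treated identifies the transition kernel from $Y^0$ to $Y^1$. Hence the law of $(Y^0,Y^1)$ is identified in each population. Wu and Mao (2025) identify this law from randomized trials with categorical outcomes, assuming invariance of the same kernel. Here treatment may be selected on $Y^0$.

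### 3.3. Extension to Unobserved Strata

Teaching hospitals and rural clinics may have entirely different case mixes and policies. This violates Assumption 3, even if it holds within each type. Identification survives, and the types need not be recorded.

**Theorem 2 (Stratified variation independence).** *Theorem 1 remains true if Assumption 3 and Condition 1 are weakened, for both structures, as follows: $\mathcal Z$ is a finite or countable union of closed sets $\mathcal Z_i$, each of which satisfies Assumption 3 and Condition 1.*

### 3.4. Necessity of the Assumptions

**Proposition 1.** *If any one of Assumption 2, Assumption 3, Condition 1 and Condition 2 is deleted from Theorem 1, then the average treatment effect in a given population is not identifiable, even when $A$, $Y$ and $U$ are binary.*

## 4. Estimation and Inference

Let $\mathcal A$ and $\mathcal Y$ be finite. We observe $m$ populations satisfying Assumption 1, with $n$ independent units in each. Let $\hat\nu_g$ be the empirical frequencies. We use the maximum norm, and write $d_H$ for the associated Hausdorff distance.

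### 4.1. Estimation

Fix $c>0$. Let $\Theta_c$ consist of the structures with $\mathcal U=\{1,\dots,d\}$ for some $d\le|\mathcal Y|$, and with uniform $\lambda$ and $\mu$, such that:

- Assumption 2 holds with constant $c$, and Assumption 3 holds;
- Condition 1 holds with $\rho=c$;
- each matrix $K(\cdot\mid a,\cdot)$ has smallest singular value at least $c$.

These requirements are preserved under convergence of $K$ and Hausdorff convergence of $\mathcal Z$. Hence $\Theta_c$ is compact, and we may define
$$(\hat K,\hat{\mathcal Z})\in\arg\min_{\Theta_c}\ d_H\big(\mathcal K\mathcal Z,\{\hat\nu_1,\dots,\hat\nu_m\}\big),$$
$$\hat z_g\in\arg\min_{z\in\hat{\mathcal Z}}\|\hat{\mathcal K}z-\hat\nu_g\|,\qquad \hat Q_g=\hat{\mathcal K}\Pi\hat z_g .$$

**Theorem 3 (Stability).** *Let $K$ be the true kernel, and let $\mathcal Z$ be any set with $(K,\mathcal Z)\in\Theta_c$. Put $\eta=d_H(\{z_1,\dots,z_m\},\mathcal Z)$ and $\epsilon=\max_g\|\hat\nu_g-\nu_g\|$. Then*
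$$\max_g\|\hat Q_g-Q_g\|\le C(\eta+\epsilon),$$
*where $C$ depends only on $c$, $|\mathcal A|$ and $|\mathcal Y|$.*

The quantity $\eta$ accounts both for having finitely many populations and for violations of Assumption 3. By Hoeffding's inequality, with probability at least $1-\alpha$,
$$\epsilon\le\epsilon_\alpha:=\sqrt{\frac{\log(2m|\mathcal A||\mathcal Y|/\alpha)}{2n}}. \tag{3}$$

Suppose also that the $z_g$ are independent draws from a law on $\mathcal Z$ that gives mass at least $\beta r^\kappa$ to each ball of radius $r\le1$ centered in $\mathcal Z$. A union bound over a maximal $r$-separated set gives $\mathbb P(\eta>2r)\le 2^\kappa\beta^{-1}r^{-\kappa}e^{-m\beta r^\kappa}$. The error is then
$$O_{\mathbb P}\big\{(\log m/m)^{1/\kappa}+(\log m/n)^{1/2}\big\}.$$

### 4.2. Confidence Sets and a Specification Test

Choose a sensitivity parameter $\bar\eta$. Consider all $(K,\mathcal Z)\in\Theta_c$ and all densities $z_1,\dots,z_m$ such that
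$$d_H(\{z_g\},\mathcal Z)\le\bar\eta,\qquad \max_g\|\mathcal Kz_g-\hat\nu_g\|\le\epsilon_\alpha .$$
Let $\mathcal C$ be the set of resulting vectors $(\mathcal K\Pi z_g)_{g\le m}$.

**Corollary 1.** *The diameter of $\mathcal C$ is at most $C(\bar\eta+\epsilon_\alpha)$. If the hypotheses of Theorem 3 hold with $\eta\le\bar\eta$, then $\mathcal C$ contains $(Q_1,\dots,Q_m)$ with probability at least $1-\alpha$. Rejecting when $\mathcal C$ is empty is therefore a level $\alpha$ test of those hypotheses.*

## 5. Extension to the Latent Confounder

### 5.1. Identifiability of the Confounder

Theorem 1 does not ask the case mix to vary. When it does vary, the failure of exogeneity supplies further information.

**Condition 3 (Rich case mix).** There are $p_*\in\mathcal P$ and $\rho_*>0$ such that $p_*+f\in\mathcal P$ for all $f\in L^\infty(\mu)$ with $\int f\,d\mu=0$ and $\|f\|\le\rho_*$.

**Theorem 4 (Recovery of the confounder).** *Let two structures satisfy the hypotheses of Theorem 1 and give the same $\nu_g$ for every $g$. Suppose that one of them satisfies Condition 3. Then there is a Borel bijection $\tau$ between sets of full measure in $\mathcal U'$ and $\mathcal U$ such that, in every population, $(A,Y,\tau(U'))$ under the second structure has the same law as $(A,Y,U)$ under the first.*

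Thus the distribution of the conditional effect $\mathbb E(Y^1-Y^0\mid U)$ is identified whenever it is defined. So is the extent to which each population directs treatment toward those who benefit.

### 5.2. Comparison with Earlier Identification Strategies

Under Assumption 1, $G$ is a treatment proxy in the sense of Miao et al. (2018). Their method also needs an outcome proxy that is unaffected by treatment. Results with one proxy use a known error mechanism (Kuroki and Pearl, 2014; Vollmer et al., 2026) or a deterministic outcome (Xu and Gretton, 2023). Theorem 1 needs none of these.

Bruneel-Zupanc and Beyhum (2024) observe a second variable that moves the policy while the case mix stays fixed. In our setting, which populations share a case mix is learned from the data. Indeed, by Condition 2, $p_g=p_{g'}$ exactly when $Q_g=Q_{g'}$. In particular, whether $G$ is exogenous is itself identified.

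Karlsson and Krijthe (2023) assume statistically independent mechanisms, allow the outcome mechanism to vary, and obtain a test for confounding. We allow dependence, keep the outcome mechanism fixed, and obtain the causal effect.

These sets of assumptions are not nested. The price of using a single variable is that we need rich variation in policy and an informative outcome.

## 6. Conclusion

Variation independence can take the place of instrument exogeneity for arbitrary treatments, outcomes and confounders. The resulting identification is stable for categorical data, and it extends to the confounder when the case mix varies richly. Our results do not cover direct effects of the instrument on the outcome. The estimation theory is limited to categorical data without strata, and we do not claim that the estimator is rate optimal or efficiently computable.

# Supplementary Material

## S1. Technical Proofs

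Write $X=L^\infty(\lambda\otimes\mu)$ and $E=L^\infty(\mu)\subset X$. Primes refer to the second structure. The letter $v$ always denotes an element of $L^\infty(\lambda)$. We use two elementary facts.

**(F1)** If $\Pi(vx)=0$ on a set $W\subset\mathcal U$ for every $v$, then $x=0$ on $\mathcal A\times W$. This holds because rectangles generate the product $\sigma$-field.

**(F2)** Suppose a set of densities satisfies Assumptions 2–3 and Condition 1, and contains $z=ps$. Then it contains the ball of radius $c\rho$ about $ps_*$ in the affine space $z+\mathcal N$. Indeed, $ps_*+k=p(s_*+k/p)$, and $k/p\in\mathcal N$ whenever $k\in\mathcal N$.

### S1.1. A Change of Coordinates

**Lemma S1.** *Under the hypotheses of Theorem 2, there is a bounded linear bijection $M:X\to X'$, with bounded inverse, such that:*

1. *$\mathcal K'M=\mathcal K$ and $M\mathcal Z=\mathcal Z'$;*
2. *$M(vz)=vMz$ for all $v$ and $z$;*
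3. *$M$ is weak\* continuous.*

*Proof.* The operator $\mathcal K$ is bounded into the signed measures with the total variation norm, and $\mathcal K(vz)=v\mathcal Kz$. If $\mathcal Kz=0$, testing against a countable generating algebra of $\mathcal Y$ shows that $\int K(\cdot\mid a,u)z(a,u)\,\mu(du)=0$ for almost every $a$. So $\mathcal K$ is injective by Condition 2. The same holds for $\mathcal K'$.

By (F2), the linear span of $\mathcal Z$ contains $\mathcal N$. Hence $\mathcal K\mathcal N\subset\mathcal K'X'$. Choose $B\subset\mathcal A$ with $0<\lambda(B)<1$. Every $z\in X$ can be written as
$$z=1_Bk_1+1_{B^c}k_2,\qquad k_1=1_Bz-1_{B^c}\frac{\Pi(1_Bz)}{\lambda(B^c)}\in\mathcal N, \tag{S1}$$
where $k_2\in\mathcal N$ is defined by exchanging $B$ and $B^c$. It follows that $\mathcal KX\subset\mathcal K'X'$. By symmetry, the ranges are equal.

Set $M=(\mathcal K')^{-1}\mathcal K$. The closed graph theorem makes $M$ and $M^{-1}$ bounded, and properties 1 and 2 are immediate.

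Let $z_n\to z$ weak\* along a bounded sequence. Every weak\* cluster point $z'$ of the bounded sequence $Mz_n$ satisfies $\mathcal K'z'=\mathcal Kz$. Thus $Mz_n\to Mz$ weak\*. For $\psi\in L^1(\lambda\otimes\mu')$, the set function $D\mapsto\int\psi\,M1_D$ is therefore countably additive and vanishes on null sets. By the Radon–Nikodym theorem, $z\mapsto\int\psi\,Mz$ is integration against an $L^1$ function. This proves property 3. $\square$

### S1.2. Proof of Theorems 1 and 2

Theorem 1 is the case of one stratum, so we prove Theorem 2. Define
$$H=M^{-1}\mathcal N',\qquad R=\Pi H,$$
and let $\bar R$ be the weak\* closure of the subspace $R$. Fix $\varphi\in L^1(\mu')$ and $p_0\in\Pi\mathcal Z_1$. Put
$$F(z)=\int\varphi\,\Pi'Mz\,d\mu',\qquad \mathcal L=\{z\in\mathcal Z:\Pi z-p_0\in\bar R\}.$$
The functional $F$ is weak\* continuous and vanishes on $H$. The set $\mathcal L$ is nonempty and weak\* compact. We show that $F$ is constant on $\mathcal L$.

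**Step 1: a ball of maximizers.** Let $z^0$ maximize $F$ on $\mathcal L$. The point $Mz^0$ lies in some stratum of $\mathcal Z'$. By (F2), $\mathcal Z'$ contains a ball in $Mz^0+\mathcal N'$. Hence $\mathcal Z$ contains a ball in $z^0+H$.

The space $H$ is complete and the sets $\mathcal Z_i$ are norm closed. By Baire's theorem, there are $i$, $\delta>0$ and $z=ps\in z^0+H$, with $p=\Pi z$, such that
$$z+h\in\mathcal Z_i\quad\text{for all }h\in H\text{ with }\|h\|<\delta .$$
All these points lie in $\mathcal L$. They all maximize $F$, because $F$ vanishes on $H$.

**Step 2: recombination.** Take $f,h\in H$ of norm less than $\delta$. Assumption 3 for $\mathcal Z_i$ lets us combine the case mix of $z+f$ with the policy of $z+h$:
$$z_{f,h}=(p+\Pi f)\,\frac{z+h}{p+\Pi h}\in\mathcal Z_i .$$
Its case mix is $p+\Pi f$, so $z_{f,h}\in\mathcal L$. For fixed $h$, the affine function $f\mapsto F(z_{f,h})$ attains its maximum at the interior point $f=h$. Its linear part must vanish:
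$$F\Big(\Pi f\cdot\frac{z+h}{p+\Pi h}\Big)=0\qquad(f,h\in H,\ \|h\|<\delta). \tag{S2}$$

Write $w_h=\Pi h/p$ and $Th=h-s\,\Pi h$. For any $h\in H$ and small $t$,
$$\frac{z+th}{p+t\Pi h}=s+\frac{t\,Th}{p(1+tw_h)}=s+\sum_{j\ge0}(-1)^jt^{j+1}\,\frac{w_h^j\,Th}{p},$$
with convergence in norm. Comparing coefficients in (S2) gives
$$F(rs)=0\qquad(r\in\bar R), \tag{S3}$$
$$F(w_f\,w_h^j\,Th)=0\qquad(f,h\in H,\ j\ge0). \tag{S4}$$
In (S3) we passed from $R$ to $\bar R$ by weak\* continuity.

**Step 3: extension to a $\sigma$-field.** Setting $f=h$ in (S4) gives $F(w_h^{j+1}Th)=0$ for every $h\in H$. Replace $h$ by $h+tf$ and take the coefficient of $t$:
$$(j+1)F(w_f\,w_h^j\,Th)+F(w_h^{j+1}\,Tf)=0 .$$
The first term vanishes by (S4). Also $F(Tf)=F(f)-F(s\,\Pi f)=0$ by (S3). Therefore $F(w_h^j\,Tf)=0$ for all $j\ge0$ and all $f,h\in H$.

The functions $w_h$ form a vector space. By polarization, the same identity holds with $w_h^j$ replaced by any finite product of them. Let $\mathcal B$ be the $\sigma$-field generated by $\{r/p:r\in R\}$ and the null sets. The functional monotone class theorem gives
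$$F\{b\,(f-s\,\Pi f)\}=0\qquad(b\in L^\infty(\mathcal B),\ f\in H). \tag{S5}$$

**Step 4: the maximum equals the minimum.** Apply Steps 1–3 to $-F$. This gives a minimizer $\tilde z=\tilde p\tilde s$ of $F$ on $\mathcal L$. It satisfies (S3) and (S5) with $\tilde s$ in place of $s$, and with the $\sigma$-field $\tilde{\mathcal B}$ generated by $\{r/\tilde p:r\in R\}$ and the null sets.

The space $L^\infty(\mathcal B)$ is weak\* closed, and $\tilde p-p\in\bar R$. Hence $\tilde p/p$ is $\mathcal B$-measurable, and so is each $r/\tilde p=(r/p)/(\tilde p/p)$. By symmetry, $\tilde{\mathcal B}=\mathcal B$. Subtracting the two versions of (S5) gives
$$F\{b\,r\,(s-\tilde s)\}=0\qquad(b\in L^\infty(\mathcal B),\ r\in R). \tag{S6}$$

Let $k=p(s-\tilde s)\in\mathcal N$. By (S3) at the minimizer,
$$F(z)-F(\tilde z)=F(k)+F\{(p-\tilde p)\tilde s\}=F(k).$$
Choose $r_1,r_2,\ldots\in R$ so that $W=\bigcup_l\{r_l\ne0\}$ has the largest possible measure. Then $W\in\mathcal B$, and every $r\in R$ vanishes almost everywhere off $W$. We treat $W$ and $W^c$ separately.

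*On $W$.* Partition $W$ into countably many sets $W_j\in\mathcal B$, on each of which some $|r_l|/p$ is bounded away from zero. Taking $r=r_l$ and $b=1_{W_j}p/r_l$ in (S6) gives $F(1_{W_j}k)=0$. Summing over $j$ gives $F(1_Wk)=0$.

*On $W^c$.* Put $e=M^{-1}(\Pi'Mk)$ and $f=k-e$. Then $\Pi'Mf=0$, so $f\in H$. Hence $\Pi e=-\Pi f$ vanishes on $W^c$.

If $\int v\,d\lambda=0$, then $\Pi'M(ve)=\Pi'(v\,\Pi'Mk)=0$. So $ve\in H$, and $\Pi(ve)$ vanishes on $W^c$. Every $v$ is a constant plus a function of mean zero, so $\Pi(ve)=0$ on $W^c$ for all $v$. By (F1), $e=0$ on $\mathcal A\times W^c$.

It follows that $1_{W^c}(f-s\,\Pi f)=1_{W^c}k$. Taking $b=1_{W^c}$ in (S5) gives $F(1_{W^c}k)=0$.

Thus $F(z)=F(\tilde z)$, and $F$ is constant on $\mathcal L$.

**Step 5: conclusion.** By (F2), $\mathcal L$ contains a ball in $p_0+\mathcal N$. Hence $F$ vanishes on $\mathcal N$. Since $\varphi$ was arbitrary, $\Pi'M$ vanishes on $\mathcal N$.

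Now take any $x\in X$ and any $v$, and let $\bar v=\int v\,d\lambda$. Since $v\,\Pi x-\bar vx\in\mathcal N$,
$$\Pi'(v\,M\Pi x)=\bar v\,\Pi'Mx=\Pi'(v\,\Pi'Mx).$$
By (F1),
$$M\Pi=\Pi'M. \tag{S7}$$
If $\mathcal Kx=\mathcal K'x'$, then $x'=Mx$, and so $\mathcal K'\Pi'x'=\mathcal K'M\Pi x=\mathcal K\Pi x$. This is (2). Identifiability of $Q_g$ follows from (1). $\square$

### S1.3. Proof of Proposition 1

Write $x_a(u)=\mathbb P(A=a,U=u)$, $\pi=\mathbb P(U=1)$ and $e_u=\mathbb P(A=1\mid U=u)$. In each case the populations run through the stated range. In the first three cases, the first structure has $Y^0=Y^1=U$, so all its effects are zero.

**Without Assumption 2.** Let every law of $(A,U)$ occur. Define $U'=U$ when $A=0$, and $U'=1-U$ when $A=1$. In the second structure, set $Y^0=U'$ and $Y^1=1-U'$. The observed laws agree. In both structures every case mix occurs with every policy, and the kernels are complete. The second effect is $1-2\mathbb P(U'=1)$, which is nonzero in some populations.

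For the next two cases, let the second kernel in arm $a$ keep the value 1 and change 0 to 1 with probability $q_a<1$. This kernel is complete. It reproduces the observed laws when
$$x_a'(0)=\frac{x_a(0)}{1-q_a},\qquad x_a'(1)=x_a(1)-\frac{q_a\,x_a(0)}{1-q_a},$$
and its average effect is $(q_1-q_0)\,\mathbb P(U'=0)$.

**Without Assumption 3.** Take $\pi=1/2$, $(e_0,e_1)\in[1/3,2/3]^2$, $q_0=0$ and $q_1=1/4$. Every $x_a'(u)$ is at least $1/18$, so Assumption 2 holds for the second structure. The propensity $e_0'$ is a strictly increasing function of $e_0$. For fixed $e_0$, the propensity $e_1'$ is strictly increasing in $e_1$. The map $e\mapsto e'$ is thus continuous and injective, so its image has an interior point. Condition 1 holds, and the second effect is positive.

**Without Condition 1.** Take $(e_0,e_1)=(1/2,2/3)$, $\pi\in[1/2,2/3]$, $q_0=1/5$ and $q_1=1/3$. Then
$$x_0'(0)=\tfrac58(1-\pi),\quad x_1'(0)=\tfrac34(1-\pi),\quad x_0'(1)=\tfrac\pi3-\tfrac{1-\pi}8,\quad x_1'(1)=2x_0'(1).$$
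All four are bounded away from zero. The second policy is always $(6/11,2/3)$, so Assumption 3 holds for both structures. The second effect is positive.

**Without Condition 2.** Let $Y^0=U$, $Y^1=1$ and $(\pi,e_0,e_1)\in[1/3,2/3]^3$. Start from an interior population and move a little mass from $x_1(0)$ to $x_1(1)$. The result is another population in the range, with the same observed law but a different effect $1-\pi$. Exchanging the labels of these two populations gives an observationally equivalent model. $\square$

### S1.4. Proof of Theorem 3 and Corollary 1

Here $C$ and the constants in $O(\cdot)$ depend only on $c$, $|\mathcal A|$ and $|\mathcal Y|$. The same is true of $\delta$ and $\Delta_0$ below.

**Lemma S2.** *For two structures in $\Theta_c$, let $\Delta=d_H(\mathcal K\mathcal Z,\mathcal K'\mathcal Z')$. For all probability densities $x$ and $x'$,*
$$\|\mathcal K\Pi x-\mathcal K'\Pi'x'\|\le C\big(\Delta+\|\mathcal Kx-\mathcal K'x'\|\big).$$

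*Proof.* The left side is at most one, so we may assume $\Delta\le\Delta_0$ for a small $\Delta_0>0$. Let $\mathcal K'^+$ be the Moore–Penrose left inverse of $\mathcal K'$, and put $M=\mathcal K'^+\mathcal K$. This matrix is block diagonal in $a$, satisfies $\|M\|\le C$, and has $d_H(M\mathcal Z,\mathcal Z')\le C\Delta$.

The matrix $\mathcal K-\mathcal K'M=(I-\mathcal K'\mathcal K'^+)\mathcal K$ is $O(\Delta)$ on $\mathcal Z$. By (F2) and (S1),
$$\|\mathcal K-\mathcal K'M\|\le C\Delta. \tag{S8}$$
For small $\Delta_0$, it follows that $M$ is bounded below. Exchanging the two structures shows that their latent spaces have the same size. So $M$ is invertible and $\|M^{-1}\|\le C$.

Let $H=M^{-1}\mathcal N'$. After decreasing $\Delta_0$, we have
$$\|\Pi h\|\le\tfrac12c^2\|h\|\qquad(h\in H). \tag{S9}$$
Otherwise, compactness of $\Theta_c$ would give two structures with $\Delta=0$ and an $h\in H$ with $\Pi h\ne0$. This contradicts (S7).

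Fix $\varphi$ with $\int|\varphi|\,d\mu'\le1$, and define $F$ as in Section S1.2. Let $p'$ maximize $\int\varphi p'\,d\mu'$ over $\mathcal P'$, and put $z=M^{-1}(p's_*')$. Then $F\le F(z)+C\Delta$ on $\mathcal Z$.

By (F2), there is $\delta>0$ such that $M(z+h)\in\mathcal Z'$ for all $h\in H$ with $\|h\|\le\delta$. Each such $z+h$ is within $C\Delta$ of some $p_hs_h\in\mathcal Z$. Write $p_0s_0$ for the point chosen at $h=0$. Applying $\Pi$ gives $p_h=p_0+\Pi h+O(\Delta)$. By Assumption 3, $\mathcal Z$ contains
$$p_hs_0=z+s_0\,\Pi h+O(\Delta).$$
Therefore $F(s_0\,\Pi h)\le C\Delta$. Using both signs of $h$, rescaling, and recalling that $F(h)=0$, we obtain
$$|F(h-s_0\,\Pi h)|\le C\Delta\|h\|\qquad(h\in H).$$

The map $h\mapsto h-s_0\,\Pi h$ sends $H$ into $\mathcal N$. Since $\|s_0\|\le c^{-2}$, (S9) gives $\|h-s_0\,\Pi h\|\ge\|h\|/2$. The two spaces have equal dimension, so the map is onto. Taking the supremum over $\varphi$ yields $\|\Pi'Mk\|\le C\Delta\|k\|$ for all $k\in\mathcal N$.

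Apply this to $k=v\,\Pi x-x$ with $v=1_{\{a\}}/\lambda(\{a\})$, for each $a$. We get $M\Pi x=\Pi'Mx+O(\Delta)$. By (S8), $\mathcal K\Pi x=\mathcal K'\Pi'Mx+O(\Delta)$. Finally, $Mx-x'=\mathcal K'^+(\mathcal Kx-\mathcal K'x')$, which proves the lemma. $\square$

*Proof of Theorem 3.* At $(K,\mathcal Z)$ the criterion is at most $C(\eta+\epsilon)$, so the same bound holds at the minimizer. Hence both $d_H(\mathcal K\mathcal Z,\hat{\mathcal K}\hat{\mathcal Z})$ and $\|\hat{\mathcal K}\hat z_g-\mathcal Kz_g\|$ are at most $C(\eta+\epsilon)$. Apply Lemma S2. $\square$

*Proof of Corollary 1.* Coverage follows from (3). For any two members of $\mathcal C$, the triangle inequality bounds both terms on the right side of Lemma S2 by $C(\bar\eta+\epsilon_\alpha)$. $\square$

### S1.5. Proof of Theorem 4

By (S7), $M$ maps $E$ onto $E'$, $\mathcal N$ onto $\mathcal N'$ and $\mathcal P$ onto $\mathcal P'$. It preserves integrals, because $\mathcal K'M=\mathcal K$. Hence Condition 3 holds for both structures. By Assumption 3,
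$$M(p\,\mathcal S)=(Mp)\,\mathcal S'\qquad(p\in\mathcal P). \tag{S10}$$

**Step 1: a family of isometries.** Give $\mathcal N$ the norm $|\cdot|$ defined by the Minkowski functional of the convex hull of $\mathcal S-\mathcal S$. Do the same for $\mathcal N'$. By Assumption 2 and Condition 1, these norms are equivalent to the supremum norms.

Let $\mathcal D$ be the open convex set of $p\in E$ for which both $p$ and $Mp$ have positive essential infimum. For $p\in\mathcal D$, define the invertible map
$$L_p:\mathcal N\to\mathcal N',\qquad L_pk=\frac{M(pk)}{Mp}.$$
It is unchanged when $p$ is multiplied by a positive constant. By (S10) and Condition 3, $L_p$ is an isometry for all $p$ in a neighborhood of $p_*$.

**Step 2: continuation.** We use the standard description of infinitesimal isometries through norming functionals (Bonsall and Duncan, 1971), and include the argument.

Take $f\in E$ with positive essential infimum. Put $p_t=(1-t)p_*+tf$ and $J=\{t:p_t\in\mathcal D\}$. This is an open interval containing zero. The operators $L_t=L_{p_t}$ and $L_t^{-1}$ are real analytic on $J$.

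Fix a nonzero $x\in\mathcal N'$ and a functional $\ell$ of norm one with $\ell(x)=|x|$. For $t$ near zero, the function $t'\mapsto\ell(L_{t'}L_t^{-1}x)$ has a local maximum at $t'=t$. So
$$\ell(\dot L_tL_t^{-1}x)=0.$$
By analyticity, this holds for all $t\in J$.

For $k\ne0$, the function $t\mapsto|L_tk|$ is locally Lipschitz. Wherever it is differentiable, its derivative is $\ell(\dot L_tk)$ for any $\ell$ norming $L_tk$. This is zero by the last display with $x=L_tk$. Hence $L_t$ is an isometry throughout $J$.

**Step 3: positivity.** Take $v\ne0$ with mean zero, and let $k_t=vp_*/p_t\in\mathcal N$. These functions are uniformly bounded for $t\in[0,1]$, and
$$L_tk_t=v\,\frac{Mp_*}{Mp_t}.$$
Since $Mp_*\in\mathcal P'$ is bounded below, $1/Mp_t$ is uniformly bounded on $J\cap[0,1]$. So $J$ has no right endpoint in $[0,1]$, and $f=p_1\in\mathcal D$.

Applying this to $f+\epsilon$ and letting $\epsilon\downarrow0$ shows that $f\ge0$ implies $Mf\ge0$. By symmetry, $M^{-1}$ is also positive on $E'$.

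**Step 4: relabeling.** Since $1\in\mathcal D$, the map $f\mapsto Mf/M1$ is an order isomorphism from $E$ to $E'$ that fixes 1. It preserves the extreme points of the order interval $[0,1]$, which are the indicators. It therefore induces an isomorphism of the Borel sets modulo null sets.

On standard Borel probability spaces, every such isomorphism is induced by a Borel bijection $\tau$ between sets of full measure (Kechris, 1995, Theorem 15.10). Approximation by simple functions gives $Mf=(M1)(f\circ\tau)$ for $f\in E$. By Lemma S1 and the monotone class theorem,
$$(Mz)(a,u')=(M1)(u')\,z(a,\tau(u'))\qquad(z\in X).$$

Because $M$ preserves integrals, $\tau$ carries the measure $(M1)\mu'$ to $\mu$. Since $z_g'=Mz_g$, the pairs $(A,\tau(U'))$ and $(A,U)$ have the same law in each population. Finally, $\mathcal K'M=\mathcal K$ gives $K'(\cdot\mid a,u')=K(\cdot\mid a,\tau(u'))$ almost everywhere. The joint laws with $Y$ therefore agree as well. $\square$
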